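\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\fS}{\mathfrak S}
\newcommand{\cS}{\mathscr S}
\newcommand{\cA}{\mathscr A}
\newcommand{\cU}{\mathscr U}
\newcommand{\cB}{\mathscr B}
\newcommand{\bT}{\mathbb T}
\newcommand{\SL}{\mathrm{SL}_n}
\newcommand{\ga}{\mathsf g}
\newcommand{\bad}{I^{\rm bad}}
\newcommand{\hw}{\cS^{\rm hw}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\trX}{\overline{\rm tr}^X}
\newcommand{\trA}{\overline{\rm tr}}

\begin{document}

\title{Stated ${\rm SL}_n$-skein algebras of surfaces are quantum cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fS$ be a generalized triangulable pb surface without interior punctures. For every $n\ge2$ we prove that its stated $\SL$-skein algebra equals the associated quantum cluster algebra and quantum upper cluster algebra:
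\[
\cS_\omega(\fS)=\cA_\omega(\fS)=\cU_\omega(\fS).
\]
The ground ring is $\mathbb Z[\omega^{\pm1/2}]$, the frozen variables are not inverted, and a component may have a single puncture. This proves a conjecture of Cao, Huang and Wang in a stronger form.

For triangulable $\fS$ we also prove $\overline\cS_\omega(\fS)=\overline\cA_\omega(\fS)=\overline\cU_\omega(\fS)$ for the reduced algebra, which settles a conjecture of Huang and Wang. One ingredient is the injectivity of the reduced quantum trace, conjectured by L\^e and Yu. We establish it for all triangulable surfaces in which every component has boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $n\ge2$, and the ground ring is $R=\mathbb Z[\omega^{\pm1/2}]$ unless we say otherwise. We put $q=\omega^{n^2}$. We write $x\doteq y$ if $x$ and $y$ differ by a unit of the ground ring, and $[a,b]$ for the set of integers from $a$ to $b$.

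\subsection{Skein algebras and quantum cluster algebras}

A \emph{pb surface} $\fS$ is a compact oriented surface with finitely many punctures removed, at least one from each boundary circle. Its stated $\SL$-skein algebra $\cS_\omega(\fS)$ was defined by L\^e and Sikora \cite{LS}. The quotient by the bad arcs is the reduced algebra $\overline\cS_\omega(\fS)$. L\^e and Yu \cite{LY} constructed a quantum trace map from $\overline\cS_\omega(\fS)$ to a quantum torus and conjectured that it is injective. Its image is the projected algebra $\widetilde\cS_\omega(\fS)$.

Suppose that $\fS$ has no interior punctures. Huang and Wang \cite{HW1} showed that the Fock--Goncharov coordinates \cite{FG} of a triangulation form a quantum seed in the skew-field of $\widetilde\cS_\omega(\fS)$. We denote its quantum cluster algebra and quantum upper cluster algebra, with frozen variables inverted, by $\overline\cA_\omega(\fS)$ and $\overline\cU_\omega(\fS)$.

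Cao, Huang and Wang \cite{CHW} constructed a quantum seed for $\cS_\omega(\fS)$ itself, when $\fS$ is \emph{generalized triangulable}, meaning that each component is triangulable or a bigon. It defines algebras $\cA_\omega(\fS)\subset\cU_\omega(\fS)$ in which the frozen variables are not inverted. A superscript ${\rm fr}$ denotes localization at the frozen variables. When every component has at least two punctures, these two papers prove
\begin{equation}\label{eq-known}
\cS_\omega(\fS)\subset\cA_\omega(\fS),\qquad
\widetilde\cS_\omega(\fS)\subset\overline\cA_\omega(\fS),
\end{equation}
and conjecture
\begin{equation}\label{eq-conj}
\cS^{\rm fr}_\omega(\fS)=\cA^{\rm fr}_\omega(\fS)=\cU^{\rm fr}_\omega(\fS),\qquad
\widetilde\cS_\omega(\fS)=\overline\cA_\omega(\fS)=\overline\cU_\omega(\fS).
\end{equation}

These conjectures were known for $n=2$ \cite{Mu1,CHW} and for polygons \cite{CHW}; see \cite{HW2} for a categorification in the polygon case and \cite{IO} for quadrilaterals in general type. Without localization, equality was known for $n=2$ \cite{CHW}, and the bigon case is covered by the work on quantized coordinate rings in \cite{QY,OQY}. At $\omega^{1/2}=1$, the reduced equality is due to Ishibashi, Oya and Shen \cite{IOS} when there are at least two punctures. For one puncture and $n=2$, the classical equality of the cluster algebra and the upper cluster algebra is proved in \cite{CLS}.

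\subsection{The stated skein algebra}

Our first result turns the first inclusion in \eqref{eq-known} into an equality and removes its hypothesis on punctures.

\begin{theorem}[Theorem~\ref{thm-main}]\label{intro-main}
Let $\fS$ be a generalized triangulable pb surface without interior punctures. Then
\[
\cS_\omega(\fS)=\cA_\omega(\fS)=\cU_\omega(\fS).
\]
\end{theorem}

Localizing gives the first conjecture in \eqref{eq-conj}, which is \cite[Conjecture~1.2]{CHW}.

The proof has two parts. In \S\ref{sec-one} we show $\cS_\omega(\fS)\subset\cA_\omega(\fS)$ for a surface with one puncture. Here no arc joins two different boundary edges, so the generators used in \cite{CHW} do not exist. We show instead that the off-diagonal entries and the flag minors of nonseparating arcs are cluster variables, and that they generate. The clusters we use are modelled on the seeds attached to reduced words in \cite{GS2,SW}.

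In \S\ref{sec-equality} we show $\cU_\omega(\fS)\subset\cS_\omega(\fS)$. At $\omega^{1/2}=1$ this is a factoriality argument of the kind used in \cite{BFZ,GLS1,IOS}. Such an equality can be lifted to the quantum algebra when there is a grading with pieces of finite rank; compare \cite{GLS2}. We replace the grading by a filtration coming from the splitting homomorphism. The key point is that the initial cluster variables do not drop in degree at $\omega^{1/2}=1$.

\subsection{The reduced skein algebra}

L\^e and Yu proved their injectivity conjecture for $n\le3$ and for polygons. We prove it in the presence of boundary, with interior punctures allowed.

\begin{theorem}[Theorem~\ref{thm-inj}]\label{intro-inj}
Let $\fS$ be a triangulable pb surface in which every component has nonempty boundary. Over any commutative domain, the reduced quantum trace is injective on $\overline\cS_\omega(\fS)$.
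\end{theorem}

We show that the trace is injective on highest weight elements. We then show that every element of the reduced algebra comes from a highest weight element, after multiplication by boundary minors. The second step is an algebraic form of the sticking trick of Ishibashi and Yuasa \cite{IY}. We make no claim about surfaces with empty boundary.

Combining the two theorems gives the second conjecture in \eqref{eq-conj}, for the reduced algebra itself.

\begin{theorem}[Theorem~\ref{thm-reduced}]
Let $\fS$ be a triangulable pb surface without interior punctures. Then
\[
\overline\cS_\omega(\fS)=\widetilde\cS_\omega(\fS)=\overline\cA_\omega(\fS)=\overline\cU_\omega(\fS).
\]
\end{theorem}

As a consequence, the positive rotation-invariant bases obtained for polygons in \cite{CHW} have analogues on all these surfaces (Corollary~\ref{cor-theta}).

\section{Stated skein algebras, quantum traces and seeds}\label{sec-prelim}

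This section lists the results that we quote and proves two lemmas on quantum minors. Our definitions are those of \cite[\S\S2--4]{CHW}. Every component of $\fS$ has nonempty boundary. We abbreviate $\cS=\cS_\omega(\fS)$, and similarly for the other algebras. We write $\pr\colon\cS\to\overline\cS=\cS/\bad$ for the projection.

\subsection{Stated $\SL$-skein algebras}

In this subsection and the next, the ground ring may be any commutative domain. States lie in $[1,n]$, and $\bar s=n+1-s$. We direct each boundary edge against the orientation induced from $\fS$, and speak of \emph{earlier} and \emph{later} points on it. An endpoint of a web is \emph{initial} or \emph{terminal} according to the orientation of its strand. We use the following relations; see \cite[\S4]{LS} and \cite[\S4]{LY}.

\begin{enumerate}[label={\rm(R\arabic*)}]
\item\label{R1} A source can be pushed into a boundary edge. The result is a unit times $\sum_{\sigma\in S_n}(-q)^{-\ell(\sigma)}W_\sigma$, where the $n$ strands of $W_\sigma$ start on that edge with states $\sigma(1),\dots,\sigma(n)$.
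\item\label{R2} A trivial arc with states $s,t$ at consecutive heights equals a unit times $\delta_{s,\bar t}$.
\item\label{R3} Suppose an initial and a terminal point are adjacent, with the later one immediately above the earlier one. A sum over the states $(s,\bar s)$ at these points, with unit coefficients, is the web in which they are joined.
\item\label{R4} Exchanging two consecutive heights, without changing the projection, multiplies a web by a unit and adds correction terms. In each correction the state of the earlier endpoint is raised and that of the later one is lowered. If both endpoints are initial or both are terminal, the only possible correction swaps the two states. Otherwise corrections occur only for states of the form $(s,\bar s)$, and they have this form again.
\item\label{R5} Suppose parallel strands run from a source to an edge and end at consecutive heights. The web vanishes if two of them have the same state. Permuting their states or their heights multiplies it by a unit.
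\end{enumerate}

Each boundary edge $e$ gives a grading of $\cS$ by the weight lattice. It also gives a coarser $\mathbb Z$-grading $\deg_e$, to which an endpoint on $e$ with state $s$ contributes $2s-n-1$. The ideal $\bad$ is homogeneous.

Cutting along an interior ideal arc gives an injective algebra homomorphism $\Theta$, defined by summing over the states at the cut. Cuts along disjoint arcs commute \cite[\S\S5, 8]{LS}.

A \emph{saturated system} is a family of disjoint oriented arcs $\gamma_1,\dots,\gamma_r$ cutting $\fS$ into discs that contain one puncture each. By \cite[Theorem~8.8]{LS}, their neighborhoods give a linear isomorphism
\begin{equation}\label{eq-sat}
\mathcal O_q(\SL)^{\otimes r}\xrightarrow{\ \sim\ }\cS,
\end{equation}
where heights increase along each edge. In particular, $\cS$ is a free module. It is also a domain \cite{LY}.

\subsection{Minors and tripods}

Let $\gamma$ be a simple oriented arc and $\gamma^{-1}$ its reverse. For $I,J\subset[1,n]$ of equal size, let $M_{J,I}(\gamma)$ be the quantum minor along $\gamma$ with initial states $J$ and terminal states $\bar I$. If both ends lie on one edge, we put the initial points above the terminal points. We write $\gamma_{ts}=M_{\{t\},\{s\}}(\gamma)$. Call $\gamma$ \emph{negative} if both ends lie on one edge and the initial point is the earlier one. Otherwise call it \emph{positive}.

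A \emph{tripod} is a crossingless web with a single source, whose strands form at most three parallel bundles ending on the boundary. These bundles are its \emph{legs}. A leg has \emph{label} $I$ if its states are $\bar I$; its \emph{width} is $|I|$. By \ref{R1} and \ref{R2}, a tripod with two legs labelled $I$ and $I'$ is a unit multiple of the minor $M_{[1,n]\setminus I',I}$ of the arc from the second leg to the first, for matching height orders. A tripod with one leg is a unit.

\begin{lemma}\label{lem-contract}
Let $\gamma$ be positive, $a\in I$ and $|J|=|I|-1$. Then $M_{J,I\setminus a}(\gamma)$ is a linear combination of products $\gamma^{-1}_{ab}M_{J',I}(\gamma)$ and of minors $M_{J'',I\setminus a'}(\gamma)$ with $a'\in I$, $a'>a$.
\end{lemma}

\begin{proof}
Let $m_b$ be the minor with terminal states $\bar I$ whose top strand has initial state $b$ and whose other strands have initial states $J$. It is zero or a unit multiple of $M_{J\cup b,I}(\gamma)$. Expansion along the top strand writes $m_b$ as a sum over $i\in I$, with unit coefficients, of the strand $\gamma_{bi}$ next to $M_{J,I\setminus i}(\gamma)$.

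In $\gamma^{-1}_{ab}m_b$, the terminal point of $\gamma^{-1}$ lies immediately above the initial point of that strand. Summing over $b$ as in \ref{R3} joins the two strands into a trivial arc with states $a$ and $\bar i$. If both ends of $\gamma$ lie on one edge, lower the initial point of this arc past the initial points of $M_{J,I\setminus i}(\gamma)$. Those points are later, so the corrections in \ref{R4} change $J$ and replace $a$ by some $a'>a$. Now \ref{R2} forces $i=a$ in the main term and $i=a'$ in the corrections.
\end{proof}

For a boundary edge $e$, let $c_e$ be the positive corner arc that starts near the late end of $e$ and turns left around the puncture there. It ends near the beginning of the adjacent edge, which may be $e$. A stated copy of $c_e$, with either orientation, is \emph{bad} if its state near the late end of $e$ is smaller than its other state. Put
\[
\Delta_{e,i}=M_{[\bar i,n],[1,i]}(c_e)\qquad(1\le i<n).
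\]
Facts of the following kind appear in \cite[\S7]{LY}.

\begin{lemma}\label{lem-corner}
If $J\ne[\bar i,n]$, then $M_{J,[1,i]}(c_e)\in\bad$. The element $\pr(\Delta_{e,i})$ has a left inverse in $\overline\cS$.
\end{lemma}

\begin{proof}
If $J\neq[\bar i,n]$, each term of the minor contains a bad strand, which we draw closest to the puncture. Move its endpoints to the top. By \ref{R4} its initial state can only fall and its terminal state can only rise. So we obtain a combination of products whose first factor is a bad arc.

By Lemma~\ref{lem-contract} and descending induction, the left ideal generated by all $M_{J,[1,i]}(c_e)$ contains every $M_{J',I}(c_e)$ with $I\subset[1,i]$. For $I=\emptyset$ this minor is $1$. The second assertion now follows from the first.
\end{proof}

\subsection{Quantum traces and quantum seeds}\label{sub-seeds}

For a triangulation $\lambda$, the reduced trace $\trX_\lambda$ of \cite{LY} is obtained by cutting along all interior edges and applying the trace of each triangle. The trace of a triangle is injective on its reduced algebra.

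Now assume that $\fS$ has no interior punctures. Attach a triangle to each boundary edge $e$, obtaining $(\fS^*,\lambda^*)$. In an attached triangle with corners $v_1,v_2,v_3$, the side $v_1v_2$ is $e$, and $v_2$ is the early end of $e$. Small vertices have barycentric coordinates $(i,j,k)$ with $i+j+k=n$.

The seed $\mathsf s_\lambda$ of \cite{CHW} has the Fock--Goncharov quiver of $\lambda^*$, with the vertices on the sides $v_2v_3$ deleted. The vertices on the sides $v_3v_1$ are frozen. Up to units, its variables $A_v=\ga_v\in\cS$ are as follows.
\begin{itemize}
\item If $v=(i,j,k)$ lies in a triangle of $\lambda$, then $\ga_v$ is the tripod with labels $[1,i]$, $[1,j]$, $[1,k]$. Its legs leave through the three sides and turn left until they reach $\partial\fS$.
\item If $v=(i,j,k)$ lies in the triangle attached to $e$, then $\ga_v\doteq M_{[j+1,j+i],[1,i]}(c_e)$.
\end{itemize}
The variables on $e$ are the $\Delta_{e,i}$. The seed $\overline{\mathsf s}_\lambda$ of \cite{HW1} is the sub-seed on the small vertices of $\lambda$, with those on $\partial\fS$ frozen and inverted. The mutation classes do not depend on $\lambda$. We quote the following.

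\begin{enumerate}[label={\rm(T\arabic*)}]
\item\label{T1} Over any domain, $\cS$ embeds in the quantum torus generated by the $A_v^{\pm1}$. If $\iota\colon\fS\to\fS^*$ moves each $e$ to the side $v_2v_3$, then $\trX_{\lambda^*}\circ\pr\circ\iota_*$ is injective. See \cite{LY} and \cite[Theorem~2.9, Lemma~4.4]{CHW}.
\item\label{T2} The $A$-version trace $\trA_\lambda$ maps $\overline\cS$ to the torus of $\overline{\mathsf s}_\lambda$ and sends $\pr(\ga_v)$ to the variable at $v$. It has the same kernel as $\trX_\lambda$ \cite{LY}.
\item\label{T3} We have $\widetilde\cS\subset\overline\cU$ \cite{HW1}. Applying this to $\fS^*$ and using the quasi-isomorphism of \cite[Proposition~4.12]{CHW} gives $\cS\subset\cU^{\rm fr}$.
\item\label{T4} The inclusions \eqref{eq-known} hold if every component has at least two punctures \cite[Theorems~3.9 and 4.19]{CHW}. We always have $\cA\subset\cU$ and $\overline\cA\subset\overline\cU$ \cite{BZ,GY}.
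\end{enumerate}

Finally, consider any quantum seed, with torus $\bT$, and a mutable vertex $k$. Let $A_k'$ be the mutated variable and $\bT_k$ the mutated torus. Let $\bT^{(k)}$ be the subtorus generated by the variables other than $A_k$. By \cite[\S5]{BZ},
\begin{equation}\label{eq-BZ}
\bT\cap\bT_k=\bigoplus_{m\ge0}A_k^m\,\bT^{(k)}\ \oplus\ \bigoplus_{m>0}(A_k')^m\,\bT^{(k)}.
\end{equation}
By compatibility of the seed, the two terms of $A_kA_k'$ are distinct monomials. They have no common factor.

\section{Injectivity of the reduced quantum trace}\label{sec-inj}

In this section we prove Theorem~\ref{intro-inj}. The ground ring is any commutative domain, $\fS$ is triangulable, and interior punctures are allowed.

\subsection{Highest weight elements}

Cutting along an arc parallel to a boundary edge $e$ splits off a bigon with an inner and an outer edge. This gives a coaction $\rho_e\colon\cS\to\cS\otimes\mathcal O_q(\SL)$. Let $u_{st}$ be the arc from the outer to the inner edge, with inner state $s$ and outer state $t$. Let $H$ be the quotient of $\mathcal O_q(\SL)$ by the $u_{st}$ with $s<t$.

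This is the quantized coordinate ring of a Borel subgroup \cite[\S3]{LY}. It is a Hopf algebra and a free module. The $u_{ss}$ generate a copy of the weight lattice inside the group-like elements, and they $q$-commute with all generators. Arcs of the opposite orientation are antipodes of the $u_{st}$ up to units, so they too vanish in $H$ when the inner state is the smaller one. Both the product and the coproduct of $H$ respect the grading by \emph{depth}, in which $u_{st}$ has depth $s-t$. The depth is half the inner degree minus half the outer degree.

Let $\mathbf H$ be the tensor product of one copy of $H$ for each boundary edge. Write the combined coaction as
\[
\rho=\sum_{m\ge0}\rho_m\colon\cS\to\cS\otimes\mathbf H,
\]
where $\rho_m$ is the part of depth $m$. The \emph{depth} of $x\neq0$ is the largest $m$ with $\rho_m(x)\ne0$. The elements with $\rho(x)=\rho_0(x)$ form a graded subalgebra $\hw$. For homogeneous $x\in\hw$ we have $\rho(x)=x\otimes g$ with $g$ group-like. By coassociativity, if $x$ has depth $m$ then $\rho_m(x)\in\hw\otimes\mathbf H$.

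\begin{lemma}\label{lem-stick}
For every $x\in\cS$ there is a product $D$ of elements $\Delta_{e,i}$ such that $Dx\in\hw+\bad$.
\end{lemma}

\begin{proof}
Apply the coproduct formula for quantum minors to $M_{J,[1,i]}(c_e)$. The terminal end has the highest possible states, so it contributes only a group-like element. The initial end contributes the minors with outer states $J$ and arbitrary inner states. In particular, $\Delta_{e,i}\in\hw$.

For $s>t$ put $y_{e,s,t}=M_{\{t\}\cup[s+1,n],[1,\bar s]}(c_e)$. It lies in $\bad$ by Lemma~\ref{lem-corner}. The deepest term of its coaction has inner states $[s,n]$, and the corresponding minor in $H$ is $u_{st}u_{s+1,s+1}\cdots u_{nn}$ up to a unit. So $y_{e,s,t}$ has depth $s-t$, and
\begin{equation}\label{eq-slice}
\rho_{s-t}(y_{e,s,t})\doteq\Delta_{e,\bar s}\otimes u_{st}\,g,
\end{equation}
where $g$ is group-like and $u_{st}$ lies in the factor for $e$.

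Let $x$ have depth $m>0$, and write $\rho_m(x)=\sum_{a=1}^lz_a\otimes\eta_a$. Here $z_a\in\hw$ is homogeneous, and $\eta_a$ is a monomial in the generators whose inner weight matches the weight of $z_a$. Let $Y\in\bad$ be the product of the $y_{e,s,t}$ that correspond to the off-diagonal factors of $\eta_1$. By \eqref{eq-slice}, $Yz_1$ has depth at most $m$, and
\[
\rho_m(Yz_1)\doteq Dz_1\otimes g\,\eta_1,\qquad
\rho_m(Dx)=\sum_{a=1}^lDz_a\otimes g_D\,\eta_a.
\]
Here $D$ is a product of elements $\Delta_{e,i}$, and $g,g_D$ are group-like. Both $g\eta_1$ and $g_D\eta_1$ have the inner weight determined by $Dz_1$, so $g=g_D$. For a suitable unit $c$, the element $Dx-cYz_1$ therefore has depth at most $m$, and its image under $\rho_m$ has only $l-1$ terms. Induction on $(m,l)$ completes the proof.
\end{proof}

\subsection{Proof of injectivity}

\begin{lemma}\label{lem-hw}
The map $\trX_\lambda\circ\pr$ is injective on $\hw$.
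\end{lemma}

\begin{proof}
Since $\cS$ is free, we may assume that the ground ring is a field.

First let $\fS$ be a triangle, and consider the injective map in \ref{T1}. Cut off the attached triangles. Each bigon in the definition of $\rho$ then becomes a neighborhood of the corner $v_2$, where the arcs $u_{st}$ with $s<t$ are bad. So the map factors through $(\pr\otimes\mathrm{id})\circ\rho$. Since $\rho(x)=x\otimes g$ for homogeneous $x\in\hw$, the map $\pr$ is injective on $\hw$. By taking tensor products, the same holds for a disjoint union of triangles.

In general, let $\Theta$ cut $\fS$ into its triangles, and let $0\ne x\in\hw$. Choose one side of each cut, and let $T$ be the sum of the degrees on these sides. On the image of $\Theta$, the two sides of a cut give the same degree. Let $x'\ne0$ be the component of $\Theta(x)$ of largest $T$-degree. We claim that $x'$ is a highest weight element.

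At the original boundary edges this holds because cuts commute. Let $c'$ and $c''$ be the two sides of a cut; we may assume that $c'$ is the chosen one. Both $\rho_{c'}\Theta(x)$ and $\rho_{c''}\Theta(x)$ are obtained by cutting along two parallel arcs, so they agree when the two bigons are identified. The map $\rho_{c''}$ preserves the $T$-degree of the first tensor factor. Hence no term of $\rho_{c'}(x')$ has a first factor of larger $T$-degree than $x'$. This says that no term has positive depth, and the claim follows.

By the first case, $\pr(x')\ne0$. As $\pr$ is graded, $\pr\Theta(x)\ne0$. The tensor product of the traces of the triangles is injective, so $\trX_\lambda(\pr x)\ne0$.
\end{proof}

\begin{theorem}\label{thm-inj}
Over any commutative domain, $\trX_\lambda$ is injective on $\overline\cS_\omega(\fS)$.
\end{theorem}

\begin{proof}
Suppose $\trX_\lambda(\pr x)=0$. By Lemma~\ref{lem-stick}, $Dx\in z+\bad$ with $z\in\hw$. Then $\trX_\lambda(\pr z)=0$, so $z=0$ by Lemma~\ref{lem-hw}. Thus $\pr(D)\pr(x)=0$, and $\pr(x)=0$ by Lemma~\ref{lem-corner}.
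\end{proof}

\section{Surfaces with one puncture}\label{sec-one}

In this section we extend the inclusions \eqref{eq-known} to the remaining surfaces (Theorem~\ref{thm-incl}). Until that theorem, $\fS$ is connected and triangulable, with a single puncture and a single boundary edge $e$. Its genus is positive. All arcs are simple and have both ends on $e$.

\subsection{A generating set}

Let $\cB\subset\cS$ be the subalgebra generated by the following elements:
\begin{itemize}
\item the off-diagonal entries $\gamma_{ts}$, $t\ne s$, of all oriented nonseparating arcs;
\item the flag minors $M_{J,[1,i]}(\gamma)$ of all positive nonseparating arcs.
\end{itemize}
By \ref{R4}, these generators do not depend on the height order, up to units. So $\cB$ is stable under the reflection anti-involution, which reverses heights. In particular, whether a stated arc lies in $\cB$ does not depend on its height order.

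\begin{lemma}\label{lem-negative}
Fix $s$. If $\gamma_{ss}\in\cB$ for all positive nonseparating $\gamma$, then the same holds for all negative nonseparating $\gamma$.
\end{lemma}

\begin{proof}
Take disjoint arcs $U,V$ whose endpoints occur in the order $U_1,V_1,U_2,V_2$ along $e$. Orient $U$ from $U_1$ to $U_2$, and $V$ from $V_2$ to $V_1$. Joining $U_1$ to $V_1$ gives a positive arc $X$. Joining $U_2$ to $V_2$ gives a negative arc $Y$. All four arcs are nonseparating. By the classification of surfaces, every negative nonseparating arc arises as $Y$.

Let $D_{ab}$ be $U\sqcup V$ with states $a,\bar a,\bar b,b$ at $U_1,V_1,U_2,V_2$, and with heights increasing in this order. We claim that $D_{ab}\in\cB$ for $a\ne b$.

If $a<b$, exchanging the heights of $V_1$ and $U_2$ produces no correction. So $D_{ab}\doteq V_{ba}U_{ab}$.

If $a>b$, exchange the heights of $U_1,V_1$ and those of $U_2,V_2$. By \ref{R4}, the resulting terms have states $a',\bar a',\bar b',b'$ with $a'\ge a>b\ge b'$. In each term, exchanging $U_1$ and $V_2$ produces no correction and gives $U_{a'b'}V_{b'a'}$ up to a unit. This proves the claim.

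By \ref{R3}, for suitable height orders, $X_{ss}$ is a combination of the $D_{as}$ and $Y_{ss}$ is a combination of the $D_{sb}$, with unit coefficients. So both are unit multiples of $D_{ss}$ modulo $\cB$.
\end{proof}

\begin{proposition}\label{prop-generate}
We have $\cB=\cS$.
\end{proposition}

\begin{proof}
We show by induction on $s$ that $M_{J,I}(\gamma)\in\cB$ for all positive nonseparating $\gamma$, all $I\subset[1,s]$ and all $J$. The case $s=0$ is trivial.

Assume the statement for $s-1$. By Lemma~\ref{lem-negative}, $\gamma^{-1}_{ab}\in\cB$ for all $a<s$ and all $b$. The statement holds for $I=[1,s]$ by the definition of $\cB$. Suppose it holds for a set $I$ containing $s$. It holds for $I\setminus s$ by induction. It then holds for every $I\setminus a$ by Lemma~\ref{lem-contract} and descending induction on $a$. So it holds for all $I\subset[1,s]$.

For $s=n$, all entries of positive nonseparating arcs lie in $\cB$. Choose a saturated system of such arcs. By \eqref{eq-sat}, $\cS$ is spanned by unions of stated parallel copies of them. By \ref{R4}, each such union is a combination of products of entries.
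\end{proof}

\subsection{Pl\"ucker relations and mutations}

Let $P$ be a bigon or a triangle. A \emph{column} is a pair consisting of a side of $P$ and an element of $[1,n]$. A set $C$ of $n$ columns determines a tripod $[C]\in\cS_\omega(P)$, whose label on each side is given by $C$.

\begin{lemma}\label{lem-plucker}
Let $W$ be a set of $n-2$ columns, and let $a,b,c,d$ be four further columns. The products
\[
[Wab][Wcd],\qquad[Wac][Wbd],\qquad[Wad][Wbc]
\]
satisfy a linear relation with unit coefficients, for any order of the factors in each product.
\end{lemma}

\begin{proof}
Add an auxiliary side to $P$. By \eqref{eq-sat}, this embeds $\cS_\omega(P)$ in the algebra of a larger polygon. The stated arcs from the auxiliary side to the other sides form a matrix with $n$ rows, whose columns are the columns defined above.

Entries ending on one side satisfy the quantum matrix relations. By \cite[Equation (wzh.eight) in the list of defining relations]{CHW}, which is the same-orientation case of \ref{R4} and is given by the same $R$-matrix, entries ending on different sides satisfy these relations up to a factor $q^{\pm1/n}$. Thus the matrix is a quantum matrix twisted by a bicharacter of the column grading. By \ref{R1}, the tripods are its maximal minors up to units. The assertion is therefore the three-term quantum Pl\"ucker relation; see \cite{Sc}. The twist changes its coefficients only by units.
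\end{proof}

We treat two cases together: the \emph{stated case} of $\cS$ and $\mathsf s_\lambda$, and the \emph{reduced case} of $\widetilde\cS$ and $\overline{\mathsf s}_\lambda$. In the reduced case, ``unit'' will also allow Laurent monomials in the frozen variables. The next lemma lets us recognize a mutation without computing the quiver.

\begin{lemma}\label{lem-recognize}
Let $A_k$ be an exchangeable variable of some seed, and let $y$ belong to the skein algebra. Suppose $A_ky=u_1M_1+u_2M_2$, where $u_1,u_2$ are units. Suppose that $M_1\ne1$ and $M_2$ are products of non-invertible variables of the seed other than $A_k$, and that no variable occurs twice in $M_1M_2$. Then $y$ equals $A_k'$ up to a unit.
\end{lemma}

\begin{proof}
By \ref{T3} and \eqref{eq-BZ}, $y=A_k'r$ with $r\in\bT^{(k)}$. Hence $(A_kA_k')r=u_1M_1+u_2M_2$. Newton polytopes add under multiplication. The right side has a primitive segment as Newton polytope, and that of $A_kA_k'$ is not a point. So $r$ is a Laurent monomial with unit coefficient. The two terms of $A_kA_k'$ are coprime, as are $M_1$ and $M_2$. So $r$ involves only invertible frozen variables.
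\end{proof}

\subsection{Clusters attached to reduced words}

Fix a positive nonseparating arc $\gamma$. Given a triangulation, slide the ends of its edges onto $e$ by turning left, as for the legs of $\ga_v$. The edges become disjoint arcs, and the boundary edge becomes $c_e$. These arcs cut $e$ into \emph{segments}. Each triangle becomes a hexagon bounded by three segments and three distinct arcs.

Choose the triangulation $\lambda$ so that $\gamma$ is one of these arcs and its late end is next to that of $c_e$. Then $c_e$ and $\gamma$ bound a hexagon $\tau_0$; call its third arc $\gamma'$. Both ends of $\gamma'$ are earlier than both ends of $\gamma$. In the stated case put $\delta=c_e$. In the reduced case discard $c_e$ and $\tau_0$, and put $\delta=\gamma$. In both cases the last endpoint belongs to $\delta$.

A reduced word for the longest element of $S_n$ gives permutations $\pi_0=\mathrm{id},\pi_1,\dots,\pi_N$. In one-line notation, each step exchanges two adjacent entries that were in increasing order. Let $\pi[m]$ be the set of the first $m$ entries of $\pi$.

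A \emph{timing} assigns to each segment a time in $[0,N]$, weakly increasing along $e$. We require time $0$ before the early end of $\delta$ and time $N$ on the last segment. Each side of an arc meets two segments and so has a pair of times $(a,b)$, with $a\le b$. For each arc choose a \emph{path} from the pair of its inner side to the pair of its outer side, each step lowering $a$ by one or raising $b$ by one. Let $\mathbf X$ consist of the following tripods.
\begin{enumerate}[label=(\roman*)]
\item In a hexagon whose segments have times $a,b,c$, those with labels $\pi_a[i],\pi_b[j],\pi_c[k]$, where $i,j,k\ge1$ and $i+j+k=n$.
\item Along an arc, for each $(a,b)$ on its path and $0<i<n$, the one with early label $\pi_a[i]$ and late label $\pi_b[n-i]$.
\end{enumerate}
Tripods along one arc with equal labels are counted once. In the reduced case, those along $\gamma'$ agree up to units with those for the pair $(0,N)$ along $\gamma$, by \eqref{eq-ear} below. We also count these once.

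\begin{lemma}\label{lem-heights}
Suppose an earlier leg has label $I=\pi_a[i]$ and a later leg has label $I'=\pi_b[j]$, with $a\le b$. Exchanging the heights of these legs multiplies a web by a unit.
\end{lemma}

\begin{proof}
Every element of $I\setminus I'$ is smaller than every element of $I'\setminus I$, because these pairs are reversed between $\pi_a$ and $\pi_b$. A correction from \ref{R4} redistributes the states between the two legs and raises their sum on the earlier leg. By \ref{R5}, the states on each leg must stay distinct. Under this condition the sum on the earlier leg is already maximal.
\end{proof}

\begin{proposition}\label{prop-clusters}
For every reduced word, timing and choice of paths, the members of $\mathbf X$ correspond bijectively, up to units, to the non-invertible variables of a cluster.
\end{proposition}

\begin{proof}
\emph{The initial cluster.} Give every segment but the last the time $0$. Take the word that moves $n$ to the first place, then $n-1$ to the second place, and so on. Its sets $\pi_b[m]$ are the sets $[1,j]\cup[n-k+1,n]$. In the stated case, $\mathbf X$ is then the cluster of $\mathsf s_\lambda$, by \S\ref{sub-seeds}.

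In the reduced case it remains to consider $\ga_v$ for $v\in\tau_0$. Let its legs have widths $k,i,j$ from earliest to latest, and push its source into $e$ at the latest leg. By \ref{R1}, \ref{R2} and \ref{R4} we get a sum, with unit coefficients, of products of $M_{K,[1,i]}(\gamma)$ and $M_{L,[1,k]}(c_e)$, over the partitions $[j+1,n]=K\sqcup L$. By Lemma~\ref{lem-corner},
\begin{equation}\label{eq-ear}
\ga_v\doteq M_{[j+1,j+i],[1,i]}(\gamma)\,\Delta_{e,k}\quad\text{in }\widetilde\cS,
\end{equation}
where $\Delta_{e,0}=1$. So $\mathbf X$ gives the exchangeable variables of $\overline{\mathsf s}_\lambda$.

We now use three kinds of moves. Each replaces tripods one at a time, by means of Lemma~\ref{lem-plucker} in a hexagon or in the neighborhood of an arc. In each instance, legs on different sides of this polygon satisfy the hypothesis of Lemma~\ref{lem-heights}. Hence the three products computed in the polygon map to the products in $\cS$ up to units, and the relation holds in $\cS$. The frozen variables of the stated case belong to the pair $(0,N)$ along $c_e$ and are never replaced. So Lemma~\ref{lem-recognize} applies once the other four tripods in the relation are seen to be distinct members of the current cluster, apart from those with one leg.

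\emph{Move 1: changing the word at the initial timing.} A commutation move does not change $\mathbf X$. A braid move on entries $a<b<c$, preceded by a set $I$ of entries, exchanges the late labels $I\cup b$ and $I\cup\{a,c\}$ along $\delta$. Put $z=n-|I|-1$. Take for $W$ the late columns $I$ and the early columns $[1,z-1]$. Take as further columns the late columns $a,b,c$ and the early column $z$. The other four tripods have the distinct late labels $I\cup a$, $I\cup c$, $I\cup\{a,b\}$ and $I\cup\{b,c\}$, which occur for both words.

\emph{Move 2: exchanging two consecutive steps of a path.} Let the steps involve early times $a,a+1$ and late times $b,b+1$, so that $a+1\le b$. Let $\pi_a,\pi_{a+1}$ differ in places $m,m+1$, and let $\pi_b,\pi_{b+1}$ differ in places $m',m'+1$. If $m+m'\ne n$, then $\mathbf X$ does not change. Otherwise one tripod changes. Take for $W$ the early columns $\pi_a[m-1]$ and the late columns $\pi_b[m'-1]$, and take the four exchanged entries as further columns. The other tripods are the two of early width $m$ at the ends of the two steps, and the two of early widths $m\pm1$. They have distinct labels.

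\emph{Move 3: raising the time of a segment.} Let a segment between the ends of $\delta$ have time $a$, and let the next segment have larger time. Let $\epsilon$ be the arc between them. By Move 2, we may assume that the path of $\epsilon$, read from the hexagon containing our segment, begins with the step $a\to a+1$ at this end. Put $F=\pi_a$ and $F'=\pi_{a+1}$, and let them differ in places $m,m+1$. Let $Z$ be the permutation on the segment of the hexagon at the other end of $\epsilon$, and $Z'$ the one on its third segment. Write $\langle I,j,k\rangle$ for the tripod with labels $I,Z[j],Z'[k]$.

For $k=0,\dots,n-m-1$ in turn, and $j=n-m-k$, take $W$ to consist of $F[m-1]$, $Z[j-1]$ and $Z'[k]$. As further columns take the next two entries of $F$ and the next entry of each of $Z$ and $Z'$. The relation reads
\begin{align*}
\langle F[m],j,k\rangle\,\langle F'[m],j-1,k+1\rangle
={}&u_1\,\langle F'[m],j,k\rangle\,\langle F[m],j-1,k+1\rangle\\
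&+u_2\,\langle F[m+1],j-1,k\rangle\,\langle F[m-1],j,k+1\rangle .
\end{align*}
The tripod $\langle F'[m],j,k\rangle$ lies along $\epsilon$ if $k=0$, and was produced in the previous step otherwise. The last three tripods belong to distinct small vertices of the triangle. They are distinct members of $\mathbf X$, because the three arcs of the hexagon are distinct and, in the reduced case, do not include both $\gamma$ and $\gamma'$. Indeed, on the inner side of $\gamma$ both segments lie between the ends of $\gamma$, whereas no segment meeting $\gamma'$ does.

So we may replace $\langle F[m],j,k\rangle$ by $\langle F'[m],j-1,k+1\rangle$. At the end, the segment has time $a+1$. The path of $\epsilon$ has lost a step, and the path of the arc at the other end of the segment has gained one.

Any two reduced words are related by Move 1. Any timing is then reached by Move 3, raising the latest segments first. Any choice of paths is reached by Move 2.
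\end{proof}

\begin{theorem}\label{thm-incl}
Let $\fS$ be any generalized triangulable pb surface without interior punctures. Then $\cS\subset\cA$. If $\fS$ is triangulable, then also $\widetilde\cS\subset\overline\cA$.
\end{theorem}

\begin{proof}
We may treat the components separately. By \ref{T4}, we may assume that there is one puncture. By Propositions~\ref{prop-generate} and \ref{prop-clusters}, it suffices to find each generator of $\cB$ in some $\mathbf X$, up to a unit.

For $s\ne t$, the entries $\gamma_{ts}$ and $\gamma^{-1}_{ts}$ are the two tripods along $\gamma$ with labels $\{s\}$ and $[1,n]\setminus t$. Choose a word in which some $\pi_a$ begins with $s$ and ends with $t$. Give all segments between the ends of $\delta$ the time $a$. Then $(a,a)$ lies on the path of $\gamma$, and both entries lie in $\mathbf X$.

For $M_{J,[1,i]}(\gamma)$, choose a word with $\pi_b[n-i]=[1,n]\setminus J$ for some $b$. Use time $0$ before the late end of $\gamma$ and time $N$ after it. Then $(0,b)$ lies on the path of $\gamma$.
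\end{proof}

\section{The equality $\cS_\omega(\fS)=\cA_\omega(\fS)=\cU_\omega(\fS)$}\label{sec-equality}

In this section $\fS$ is generalized triangulable and has no interior punctures. We first prove the equality at $\omega^{1/2}=1$ and then lift it.

Fix $\lambda$, and let $\bT$ be the torus of $\mathsf s_\lambda$. Let $\bT^f\subset\bT$ be spanned by the monomials with nonnegative frozen exponents. Put
\[
U=\bT^f\cap\bigcap_{k\ \rm mutable}\bT_k .
\]
By Theorem~\ref{thm-incl} we have $\cS\subset\cA\subset\cU\subset U$, so it suffices to prove $U\subset\cS$.

Put $h=\omega^{1/2}-1$. A superscript $\circ$ denotes the corresponding object defined over $\mathbb Q$ with $\omega^{1/2}=1$, and also the specialization of an element. In \eqref{eq-BZ}, $(A_k')^m$ is $A_k^{-m}$ times an element of $\bT^{(k)}$ with nonzero specialization. It follows that specialization maps $U$ into $U^\circ$, and that
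\begin{equation}\label{eq-satur}
U\cap h\bT=hU.
\end{equation}
Together with \ref{T1}, the first fact gives $\cS^\circ\subset U^\circ$.

\subsection{The classical limit}

At $\omega^{1/2}=1$, crossings and heights are immaterial, and a stated arc depends on its path only through the homotopy class, up to sign; see \cite{LS,W}. So \eqref{eq-sat} becomes an algebra isomorphism $\cS^\circ\cong\mathbb Q[\SL^r]$. This is a unique factorization domain whose units are constants.

\begin{proposition}\label{prop-classical}
We have $\cS^\circ=U^\circ$.
\end{proposition}

\begin{proof}
We omit $\circ$ on elements, and write $P_k=A_kA_k'$ for the exchange binomial.

\emph{Step 1: each $A_v$ is prime in $\cS^\circ$.} This argument is from \cite{GLS1}. A factor of $A_v$ is a unit of $\bT^\circ$, hence a scalar times a Laurent monomial. A Laurent monomial in $U^\circ$ has nonnegative exponents. For frozen exponents this holds by definition. For a mutable $k$ it holds because $P_k^{-1}$ is not a Laurent polynomial. So $A_v$ is irreducible. Different $A_v$ are not associates.

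\emph{Step 2: each $A_k'$ lies in $\cS^\circ$.} Lift the one or two triangles of $\lambda^*$ that contain $k$ to the universal cover, and choose a path from them to an auxiliary boundary edge. At each corner that is a puncture of $\fS$, the left-turning leg gives a matrix of stated arcs starting on the auxiliary edge. List its columns with terminal states $n,n-1,\dots,1$. At the corner $v_3$ of an attached triangle, use the list of $v_2$ in reverse order.

If the corners of a triangle have lists $(a_s),(b_s),(c_s)$, then
\[
A_{(i,j,l)}=\pm\det(a_1,\dots,a_i,b_1,\dots,b_j,c_1,\dots,c_l).
\]
For a triangle of $\lambda$ this is \ref{R1}. For the triangle attached to $e$, take $e$ as the auxiliary edge. Then $b_s$ is the $s$-th standard vector up to sign, and the determinant is the minor defining $\ga_v$. At the deleted vertices it is $\pm1$. By \ref{R3}, changing the auxiliary path multiplies all vectors, up to signs, by one matrix of determinant $\pm1$.

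Suppose $k=(i,j,0)$ lies on an edge, with opposite corners having lists $(c_s)$ and $(d_s)$. Put $a=a_i$, $b=b_j$, $c=c_1$, $d=d_1$. Let brackets denote determinants with the preceding vectors of the first two lists adjoined. Then $A_k=\pm[a,b]$, and
\[
[a,c][b,d]-[a,d][b,c]=[a,b][c,d].
\]

Suppose $k=(i,j,l)$ is interior to a triangle. Put $a=a_i$, $a'=a_{i+1}$, and define $b,b',c,c'$ likewise. Adjoin the $n-3$ preceding vectors of the three lists. Then $A_k=\pm[a,b,c]$, and $[a,b,c]$ divides
\[
[a,a',b][b,b',c][c,c',a]+[a,a',c][b,b',a][c,c',b].
\]
Indeed, for generic vectors the determinant is irreducible, and this sum vanishes when $c$ is a combination of $a$, $b$ and the adjoined vectors.

In both cases, the two products are those over the incoming and the outgoing neighbors of $k$, up to sign. Write $P_k=M_1+M_2$. After removing any common factor by Step 1, we get $(M_1\pm M_2)/A_k\in\cS^\circ\subset\bT_k^\circ$. By \eqref{eq-BZ}, $P_k$ divides $M_1\pm M_2$. So the sign is $+$, and $A_k'\in\cS^\circ$.

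\emph{Step 3.} The prime $A_k$ does not divide $A_k'$, since $A_k'/A_k=(A_k')^2/P_k\notin\bT_k^\circ$. Let $u\in U^\circ$. As $u\in\bT^\circ$, its reduced denominator in $\cS^\circ$ is a monomial in the $A_v$. It contains no frozen variable, since $u\in(\bT^f)^\circ$. It contains no mutable $A_k$, since $u\in\bT_k^\circ$ has a denominator made of $A_k'$ and the other variables. So $u\in\cS^\circ$.
\end{proof}

\subsection{A filtration}

Push the boundary edges of $\lambda$ into the interior, so that each cuts off a bigon. If a component of $\fS$ is a bigon, use a single arc dividing it into two. In the dual graph, choose a spanning forest with exactly one bigon in each tree. Let $c_1,\dots,c_r$ be the edges not crossed by the forest. Cutting along them gives a disjoint union $\fS'$ of polygons, each with exactly one side on $\partial\fS$.

In each polygon, join that side to all other sides by disjoint arcs. These arcs form a saturated system of $\fS'$. They glue to a saturated system $\gamma_1,\dots,\gamma_r$ of $\fS$, in which $\gamma_j$ crosses $c_j$ once and misses the other cuts.

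Choose one side of each $c_j$, and grade $\cS_\omega(\fS')$ by the sum of the degrees on these sides. For $x\in\cS$, let $d(x)$ be the top degree of $\Theta(x)$, with $d(0)=-\infty$. Define $d^\circ$ on $\cS^\circ$ in the same way. Then
\[
d(xy)\le d(x)+d(y),\qquad d^\circ(x^\circ)\le d(x).
\]
The function $d^\circ$ is additive on products, since the classical algebra of $\fS'$ is a domain.

\begin{lemma}\label{lem-degree}
\begin{enumerate}[label={\rm(\alph*)}]
\item For each $m$, the space $\{f\in\cS^\circ\mid d^\circ(f)\le m\}$ is finite-dimensional. It is spanned by specializations of elements $x\in\cS$ with $d(x)\le m$.
\item For every $v$ we have $d(\ga_v)=d^\circ(\ga_v^\circ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a tripod; this includes minors. Cut its legs at the crossings with the $c_j$ one at a time, from the outside inwards, working in a neighborhood of the tripod. At each cut, the piece containing the source is again a tripod. By \ref{R5}, only distinct states on the cut leg contribute. So a crossing by a leg of width $w$ contributes at most
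\begin{equation}\label{eq-width}
\sum_{s=\bar w}^n(2s-n-1)=w(n-w)
\end{equation}
to the degree, with equality only for the states $[\bar w,n]$.

(a) Classically, $\Theta$ is the pullback under the map $(X_j',X_j'')_j\mapsto(X_j'X_j'')_j$ from $\SL^{2r}$ to $\SL^r$. The grading is obtained by inserting $\operatorname{diag}(z^{2s-n-1})$ between $X_j'$ and $X_j''$. Decompose $\mathbb Q[\SL^r]$ by the Peter--Weyl theorem. By irreducibility, a nonzero function of type $(\mu_1,\dots,\mu_r)$ has top degree $\sum_j|\mu_j|$, where $|\cdot|$ is the linear function taking the value $w(n-w)$ on the $w$-th fundamental weight $\varpi_w$. Top terms of different types are linearly independent. So the space in (a) is the sum of the finitely many components with $\sum_j|\mu_j|\le m$.

If $\mu=\sum_a\varpi_{w_a}$, the representation of highest weight $\mu$ is a summand of $\bigotimes_a\Lambda^{w_a}\mathbb Q^n$. Its matrix coefficients are therefore combinations of products of minors of sizes $w_a$. By \eqref{eq-width}, the corresponding products of quantum minors of the $\gamma_j$ have the required degree.

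(b) Let $m$ be the sum of \eqref{eq-width} over all crossings of $\ga_v$, so that $d(\ga_v)\le m$. At $\omega^{1/2}=1$, the Cauchy--Binet formula shows that the term of degree $m$ is, up to sign, the product of the pieces of $\ga_v$ with the highest states at all cuts. Each piece is a minor or a tripod in a polygon of $\fS'$. Its ends lie on distinct sides, because the legs never turn back and the dual graph of the polygon is a tree. By \eqref{eq-sat} for the polygon, each piece is a nonzero function. So $d^\circ(\ga_v^\circ)=m$.
\end{proof}

\subsection{Lifting the equality}

\begin{theorem}\label{thm-main}
Let $\fS$ be a generalized triangulable pb surface without interior punctures. Then $\cS_\omega(\fS)=\cA_\omega(\fS)=\cU_\omega(\fS)$.
\end{theorem}

\begin{proof}
Let $\mathcal O$ be the localization of $R$ at the prime ideal $(h)$. It is a discrete valuation ring with residue field $\mathbb Q$. A subscript $\mathcal O$ denotes extension of scalars. Put $F_m=\{x\in\cS_{\mathcal O}\mid d(x)\le m\}$.

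We have $F_m\cap h\cS_{\mathcal O}=hF_m$, since $\cS_\omega(\fS')$ is free. By Lemma~\ref{lem-degree}(a),
\[
F_m/hF_m=\{f\in\cS^\circ\mid d^\circ(f)\le m\}.
\]
As a submodule of a free $\mathcal O$-module, $F_m$ is free. Hence it has finite rank.

Let $g$ be a monomial in the $A_v$ with nonnegative exponents. By Lemma~\ref{lem-degree}(b), $d(g)=d^\circ(g^\circ)$. Put
\[
N=\{x\in F_m\mid g^{-1}x\in U_{\mathcal O}\}\supset gF_{m-d(g)}.
\]
Let $x=gu\in N$. By Proposition~\ref{prop-classical}, $u^\circ\in\cS^\circ$. Additivity of $d^\circ$ gives $d^\circ(u^\circ)\le m-d(g)$. So $u^\circ=y^\circ$ for some $y\in F_{m-d(g)}$. Then $x-gy=hx'$ with $x'\in F_m$. By \eqref{eq-satur}, $g^{-1}x'=(u-y)/h$ lies in $U_{\mathcal O}$, so $x'\in N$. Thus
\[
N=gF_{m-d(g)}+hN,
\]
and Nakayama's lemma gives $N=gF_{m-d(g)}$.

Now let $u\in U$. Choose $g$ so that $gu$ is a polynomial in the $A_v$, and choose $m\ge d(gu)$. Then $gu\in N$, so $u\in\cS_{\mathcal O}$. Hence $cu\in\cS$ for some nonzero $c\in R$.

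For each prime element $p$ of $R$, apply \ref{T1} over the domain $R/(p)$. It shows that $\cS/p\cS\to\bT/p\bT$ is injective. So $\bT/\cS$ has no $p$-torsion. As $R$ is a unique factorization domain, $u\in\cS$. This proves $U\subset\cS$.
\end{proof}

\section{The reduced skein algebra and theta bases}

In this section we deduce the reduced equality and record its consequence for bases.

\begin{theorem}\label{thm-reduced}
Let $\fS$ be a triangulable pb surface without interior punctures. Then
\[
\overline\cS_\omega(\fS)=\widetilde\cS_\omega(\fS)=\overline\cA_\omega(\fS)=\overline\cU_\omega(\fS).
\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm-inj} and \ref{T2} give $\overline\cS=\widetilde\cS$. Theorem~\ref{thm-incl} gives $\widetilde\cS\subset\overline\cA\subset\overline\cU$.

Let $u\in\overline\cU$, and regard the torus of $\overline{\mathsf s}_\lambda$ as a subtorus of $\bT$. Choose a product $D$ of the $\Delta_{e,i}$ such that $Du$ contains no negative powers of these variables. If $k$ is interior to $\fS$, the two seeds have the same exchange relation at $k$, so $Du\in\bT_k$. At every other vertex $k$, the element $Du$ contains no negative power of $A_k$. Hence $Du\in U$, and $U=\cS$ by the proof of Theorem~\ref{thm-main}.

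There is a monomial $g$ in the variables of $\overline{\mathsf s}_\lambda$ such that $gDu$ is a polynomial in them. By \ref{T2}, the homomorphism $\trA_\lambda\circ\pr$ fixes both $g$ and this polynomial. So it fixes $Du$, and $Du\in\widetilde\cS$. By Lemma~\ref{lem-corner}, $u\in\widetilde\cS$.
\end{proof}

\begin{corollary}\label{cor-theta}
Let $\fS$ be as in Theorem~\ref{thm-main}. The quantum theta functions form a basis of $\cS^{\rm fr}_\omega(\fS)$ and, if $\fS$ is triangulable, of $\overline\cS_\omega(\fS)$. These bases have structure constants in $\mathbb Z_{\ge0}[\omega^{\pm1/2}]$ and are invariant under the mapping class group.
\end{corollary}

\begin{proof}
The mutable part of the quiver of $\lambda^*$ has a reddening sequence \cite{GS1}. So does its full subquiver on the interior vertices of $\fS$ \cite{Mu2}. Both exchange matrices have full rank, by compatibility. Under these hypotheses, the quantum theta functions form a basis of the quantum upper cluster algebra with inverted frozen variables. This basis has positive structure constants and does not depend on the initial seed; see \cite{GHKK,DM} and \cite[Proposition~5.16]{MQ}. A mapping class sends the seed of a triangulation to the seed of its image, so it permutes the basis. Now apply Theorems~\ref{thm-main} and \ref{thm-reduced}.
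\end{proof}

\end{document}
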